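\documentclass[12pt]{amsart}
\usepackage{amsfonts}
\usepackage{amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\bn}{\mathbf n}
\newcommand{\bbm}{\mathbf m}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\const}{const}

\begin{document}
\title[Two coupled random matrices via the Laplace transform]
{Singular values for products of two coupled random matrices: a short proof via the Laplace transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Akemann and Strahov that the squared singular values of the product of two coupled complex Gaussian matrices form a biorthogonal ensemble built from modified Bessel functions. The law of the product is identified by its Laplace transform, which factorises into scalar Gaussian integrals. Both determinants in the joint density, and its normalising constant, then come from one identity, which we derive from the square Laguerre ensemble by a Gaussian shift. The correlation kernel follows from the same computation. Its hard edge limit, the Meijer G-kernel, is obtained by dominated convergence in a real integral.
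\end{abstract}
\maketitle

\section{Introduction}
The squared singular values of a product of independent complex Gaussian matrices form a determinantal point process. This was found by Akemann, Kieburg and Wei \cite{AKW} and by Akemann, Ipsen and Kieburg \cite{AIK}. The scaling limit at the origin was computed by Kuijlaars and Zhang \cite{KZ}. For two factors it is the Meijer G-kernel of Bertola, Gekhtman and Szmigielski \cite{BGS}.

Akemann and Strahov \cite{AS} showed that exact solvability survives when two factors $X_1$, $X_2$ are coupled as in Osborn's model of QCD with a chemical potential \cite{Osborn}. Their main theorem expresses the joint density of the squared singular values of $Y=X_1X_2$ as a product of two determinants of Bessel functions. The proof reduces rectangular factors to square ones, changes variables to $(Y,X_2)$, and takes the singular value decompositions of both matrices. It then applies the Harish-Chandra--Itzykson--Zuber integral and the Leutwyler--Smilga integral \cite{LS}, integrates out the singular values of $X_2$, and finds the normalisation from a Hankel determinant. The later proofs known to us treat more general couplings by the same plan; see Liu \cite{Liu}, Akemann, Checinski, Liu and Strahov \cite{ACLS}, and Akemann and Strahov \cite{AS3}.

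Here we work with $Y$ alone. For independent factors its Laplace transform is a product of $NM$ scalar Gaussian integrals, and the coupling multiplies its law by an exponential. Thus the only group integral to be understood is the average of an exponential over left and right unitary multiplications. We evaluate it in Lemma \ref{Lem}, in less than a page. The reduction to square factors, the change of variables, the second set of singular values and the separate computation of the constant all disappear. No group integral is quoted, and the only random matrix result assumed for the joint density is the singular value density of one square Gaussian matrix.

Several ingredients have a history. Lemma \ref{Lem} is the square case of the formula of Berezin and Karpelevich \cite{BK}; see also Guhr and Wettig \cite{GW}, and Schlittgen and Wettig \cite{SW} for a proof by characters. Our proof of it is related to the generating function for multivariate Laguerre polynomials in Baker and Forrester \cite{BF}, and to Miglioli's treatment of the Itzykson--Zuber integral through Segal--Bargmann spaces \cite{Miglioli}. The closest work in method is that of F\"orster, Kieburg and K\"osters \cite{FKK}, who combine the Berezin--Karpelevich and Andr\'eief formulae to transform polynomial ensembles and so study \emph{sums} of random matrices. Our observation is that this additive transform also solves the coupled \emph{product}. The theorems below are all known, and the contribution of this paper lies in their proofs.

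Section \ref{SecModel} defines the model, and Section \ref{SecResults} states the results. The main theorem is proved in Section \ref{SecDensity}. Sections \ref{SecKernel} and \ref{SecEdge} derive the correlation kernel and its hard edge limit. We do not need the five term recurrences, the Christoffel--Darboux formula or the double contour integrals of \cite{AS}, and we do not revisit the central limit theorem given there.

\section{Coupled Gaussian complex matrices}\label{SecModel}
Let $M\geq N$ and $\mu\in(0,1)$, and put
$$
\nu=M-N,\qquad \alpha=\frac{1+\mu}{2\mu},\qquad \delta=\frac{1-\mu}{2\mu},\qquad
\beta=\alpha^2-\delta^2=\frac1\mu .
$$
\begin{defn}
Complex random matrices $X_1$ and $X_2$, of sizes $N\times M$ and $M\times N$, are called \emph{$\mu$-dependent Gaussian complex matrices} if their joint density is
\begin{equation}\label{model}
\left(\frac{\beta}{\pi^2}\right)^{NM}
\exp\left[-\alpha\Tr(X_1X_1^*+X_2^*X_2)+\delta\Tr(X_1X_2+X_2^*X_1^*)\right].
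\end{equation}
\end{defn}
For $N\times N$ matrices write $\langle T,Y\rangle=\Tr(T^*Y+Y^*T)$. Let $\E$ denote expectation under \eqref{model}. Let $\E_0$ denote expectation when all entries of $X_1$ and $X_2$ are independent, with density $(\alpha/\pi)e^{-\alpha|z|^2}$. Comparing the two densities, we have for $Y=X_1X_2$ and every bounded measurable $h$
\begin{equation}\label{tilt}
\E\,h(Y)=(\beta/\alpha^2)^{NM}\,\E_0\left[h(Y)\,e^{\langle\delta\one,Y\rangle}\right].
\end{equation}

\section{Statement of results}\label{SecResults}
\subsection{The joint probability density function}
Let $I_k$ and $K_k$ be the modified Bessel functions. For $k=0,1,\ldots$ and $y>0$ set
\begin{align}
\psi_k(y)&=\left(\frac{\sqrt y}{\delta}\right)^{k}I_k(2\delta\sqrt y)
=\sum_{m=0}^\infty\frac{\delta^{2m}y^{m+k}}{m!\,(m+k)!},\label{psi}\\
\varphi_k(y)&=2\left(\frac{\sqrt y}{\alpha}\right)^{k+\nu}K_{k+\nu}(2\alpha\sqrt y)
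=\int_0^\infty s^{k+\nu-1}e^{-\alpha^2s-y/s}\,ds .\label{phi}
\end{align}
The series and the integral are the standard ones, see \cite[10.25.2, 10.32.10]{NIST}. The main theorem is the following.
\begin{thm}[{\cite[Theorem 3.1]{AS}}]\label{ThmDensity}
Let $X_1$, $X_2$ be $\mu$-dependent Gaussian complex matrices. The unordered squared singular values of $X_1X_2$ have the density
\begin{equation}\label{density}
P(y_1,\ldots,y_N)=\frac{\beta^{NM}}{N!}
\det\left[\frac{\psi_{j-1}(y_i)}{(j-1)!}\right]_{i,j=1}^N
\det\left[\frac{\varphi_{j-1}(y_i)}{(\nu+j-1)!}\right]_{i,j=1}^N .
\end{equation}
\end{thm}
Taking the constants out of the columns gives the form stated in \cite{AS},
$$
P=\frac1{Z_N}\det\left[y_i^{\frac{j-1}{2}}I_{j-1}(2\delta\sqrt{y_i})\right]_{i,j=1}^N
\det\left[y_i^{\frac{j+\nu-1}{2}}K_{j+\nu-1}(2\alpha\sqrt{y_i})\right]_{i,j=1}^N,
$$
with
$$
Z_N=\frac{N!\,\alpha^{N\nu+\frac{N(N-1)}2}\delta^{\frac{N(N-1)}2}}{2^N(\alpha^2-\delta^2)^{N\nu+N^2}}
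\prod_{j=1}^N\Gamma(j)\Gamma(j+\nu).
$$

\subsection{The correlation kernel}
With $(a)_k=a(a+1)\cdots(a+k-1)$, define
\begin{equation}\label{PQ}
P_n=\sum_{k=0}^n\frac{(-n)_k\,\beta^k}{k!\,(\nu+k)!}\,\psi_k,\qquad
Q_n=\beta^{\nu+1}\frac{(\nu+n)!}{n!}\sum_{k=0}^n\frac{(-n)_k\,\beta^k}{k!\,(\nu+k)!}\,\varphi_k .
\end{equation}
\begin{thm}[{\cite[Theorem 3.2]{AS}}]\label{ThmKernel}
The point process with density \eqref{density} is determinantal, with correlation kernel
$$
K_N(x,y)=\sum_{n=0}^{N-1}P_n(x)Q_n(y).
$$
\end{thm}
In \cite{AS} the function $P_n$ is multiplied, and $Q_n$ is divided, by $(-1)^n n!\,(\nu+n)!\,\beta^{1/2}$. The kernel is the same.

\subsection{The hard edge scaling limit}
The limit involves two Meijer G-functions,
\begin{align*}
f(x)&=G^{1,0}_{0,3}\left(\begin{matrix}-\\0,-\nu,0\end{matrix}\,\bigg|\,x\right)
=\sum_{k=0}^\infty\frac{(-x)^k}{(k!)^2(\nu+k)!},\\
g(y)&=G^{2,0}_{0,3}\left(\begin{matrix}-\\ \nu,0,0\end{matrix}\,\bigg|\,y\right)
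=\frac1{2\pi i}\int_{c-i\infty}^{c+i\infty}\frac{\Gamma(s)\Gamma(s+\nu)}{\Gamma(1-s)}\,y^{-s}ds,\qquad c>0 .
\end{align*}
\begin{thm}[{\cite[Theorem 3.9]{AS}}]\label{ThmEdge}
For fixed $\nu$ and $\mu$, and uniformly for $x,y$ in compact subsets of $(0,\infty)$,
$$
\lim_{N\to\infty}\frac{\mu}{N}K_N\left(\frac{\mu x}{N},\frac{\mu y}{N}\right)=\int_0^1f(ux)\,g(uy)\,du .
$$
\end{thm}
\begin{rem}
Our proof applies unchanged when $\mu$ depends on $N$ and $N\mu\to\infty$. This extension is due to Liu \cite{Liu}; see also \cite{AS2}.
\end{rem}

\section{Proof of Theorem \ref{ThmDensity}}\label{SecDensity}
Determinants in this section are of size $N$, and $\Delta(y)=\det[y_i^{j-1}]=\prod_{i<j}(y_j-y_i)$. We use Andr\'eief's identity
$$
\int\det[a_j(y_i)]\det[b_j(y_i)]\,dy_1\cdots dy_N=N!\det\left[\int a_i(y)b_j(y)\,dy\right]
$$
and its discrete form, the Cauchy--Binet formula. Put
$$
F(z)=\sum_{m=0}^\infty\frac{z^m}{(m!)^2},\qquad C_N=\prod_{j=0}^{N-1}(j!)^2 .
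$$
By \eqref{psi}, $\psi_k(y)$ is the $k$-th derivative of $t\mapsto F(ty)$ at $t=\delta^2$. Termwise integration gives
\begin{equation}\label{basic}
\int_0^\infty F(ty)\,e^{-y/s}\,dy=s\,e^{ts}\qquad(t\in\mathbb R,\ s>0).
\end{equation}
Hence, by \eqref{phi} and Tonelli's theorem,
\begin{equation}\label{scalar}
\int_0^\infty F(ty)\,\varphi_l(y)\,dy=\frac{(\nu+l)!}{(\alpha^2-t)^{\nu+l+1}}\qquad(0\leq t<\alpha^2).
\end{equation}

\subsection{The average of an exponential}
For $N\times N$ matrices $Y$ and $T$ let
$$
\Phi(Y,T)=\int_{U(N)}\int_{U(N)}e^{\langle T,UYV\rangle}\,dU\,dV,
$$
where $dU$ and $dV$ are normalised Haar measures.
\begin{lem}\label{Lem}
If $Y$ and $T$ have squared singular values $y_1,\ldots,y_N$ and $t_1,\ldots,t_N$, then
\begin{equation}\label{BKformula}
\Delta(y)\Delta(t)\,\Phi(Y,T)=C_N\det[F(y_it_j)] .
\end{equation}
\end{lem}
\begin{proof}
Let $\ell_k$ be the monic Laguerre polynomials for the weight $e^{-y}$, so that $\int_0^\infty\ell_k(y)y^me^{-y}dy$ is $0$ for $m<k$ and $(k!)^2$ for $m=k$. For a tuple $\bn$ of integers $0\leq n_1<\cdots<n_N$ put $d(\bn)=\sum_j(n_j-j+1)$ and
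$$
S_\bn(Y)=\frac{\det[y_i^{n_j}]}{\Delta(y)},\qquad
\Lambda_\bn(Y)=\frac{\det[\ell_{n_j}(y_i)]}{\Delta(y)} .
$$
The $S_\bn$ with $d(\bn)=d$ are the Schur polynomials, a basis of the homogeneous symmetric polynomials of degree $d$ in $y$. Every symmetric polynomial in $y$ is a polynomial in the traces $\Tr(Y^*Y)^k$. So $\Lambda_\bn$ is a polynomial of degree $2d(\bn)$ in the real and imaginary parts of the entries of $Y$, and its top homogeneous part is $S_\bn$.

Let $W$ be an $N\times N$ matrix with density $\pi^{-N^2}e^{-\Tr W^*W}$. Its squared singular values have the Laguerre density $(N!\,C_N)^{-1}\Delta(y)^2\prod_ie^{-y_i}$, see \cite[Chapter 3]{Forrester}. By Andr\'eief's identity,
$$
\E_W[\Lambda_\bn(W)S_\bbm(W)]=\frac1{C_N}\det\left[\int_0^\infty\ell_{n_i}(y)\,y^{m_j}e^{-y}dy\right].
$$
A permutation $\pi$ contributes to this determinant only if $m_{\pi(i)}\geq n_i$ for all $i$. When $d(\bbm)\leq d(\bn)$ this forces $\bbm=\bn$ and $\pi=\mathrm{id}$. Thus
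\begin{equation}\label{orth}
\E_W[\Lambda_\bn(W)S_\bbm(W)]=
\begin{cases}h_\bn:=C_N^{-1}\prod_j(n_j!)^2,&\bbm=\bn,\\[2pt]
0,&\bbm\neq\bn,\ d(\bbm)\leq d(\bn).\end{cases}
\end{equation}

Now expand the exponential in $\Phi$. The odd powers vanish by $U\mapsto-U$. The term of order $2d$ is unchanged when $Y$ is multiplied by unitary matrices on either side. For $Y=\diag(\sigma_1,\ldots,\sigma_N)$ with real $\sigma_i$ it is therefore a symmetric form of degree $2d$, even in each $\sigma_i$. In other words, it is a symmetric form of degree $d$ in $y$. Consequently
$$
\Phi(Y,T)=\sum_{d=0}^\infty\ \sum_{d(\bbm)=d}c_\bbm(T)\,S_\bbm(Y),
$$
where $c_\bbm$ is a homogeneous polynomial of degree $2d(\bbm)$ in the real and imaginary parts of the entries of $T$.

To find the coefficients, shift the Gaussian variable. Since $\Lambda_\bn$ and the law of $W$ are invariant under $W\mapsto UWV$,
\begin{align*}
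\E_W\,\Lambda_\bn(W+T)&=e^{-\Tr T^*T}\,\E_W\left[\Lambda_\bn(W)\,e^{\langle T,W\rangle}\right]\\
&=e^{-\Tr T^*T}\sum_{d=0}^\infty\ \sum_{d(\bbm)=d}c_\bbm(T)\,\E_W[\Lambda_\bn(W)S_\bbm(W)] .
\end{align*}
Termwise integration is allowed because the series for $\Phi(W,T)$ is dominated by $e^{2\|T\|\|W\|}$, with Hilbert--Schmidt norms. Compare the terms of degree $2d(\bn)$ in $T$. On the left we get the top part $S_\bn(T)$. On the right, by \eqref{orth}, the series starts with $h_\bn c_\bn(T)$. Hence $c_\bn=S_\bn/h_\bn$, and
$$
\Delta(y)\Delta(t)\,\Phi(Y,T)=C_N\sum_\bn\frac{\det[y_i^{n_j}]\det[t_i^{n_j}]}{\prod_j(n_j!)^2}.
$$
The Cauchy--Binet formula turns this into \eqref{BKformula}.
\end{proof}

\subsection{Independent factors}
We first compute the Laplace transform of $Y=X_1X_2$ under $\E_0$. This law of $Y$ is invariant under $Y\mapsto UYV$, so we may take $T=\diag(\sqrt{t_1},\ldots,\sqrt{t_N})$. Then
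$$
\langle T,Y\rangle=\sum_{i=1}^N\sum_{j=1}^M2\sqrt{t_i}\,\re\big((X_1)_{ij}(X_2)_{ji}\big)
$$
is a sum of independent terms. For two distinct entries $z,\xi$ and $0\leq t<\alpha^2$ we have $\E_0\,e^{2\sqrt t\re(z\xi)}=\E_0\,e^{t|\xi|^2/\alpha}=(1-t/\alpha^2)^{-1}$. Therefore
\begin{equation}\label{laplace}
\E_0\,e^{\langle T,Y\rangle}=\alpha^{2NM}\prod_{i=1}^N(\alpha^2-t_i)^{-M}\qquad(\max_it_i<\alpha^2).
\end{equation}

We claim that under $\E_0$ the squared singular values of $Y$ have the density
\begin{equation}\label{p0}
p_0(y)=\frac{\alpha^{2NM}}{N!\,C_N}\,\Delta(y)\det\left[\frac{\varphi_{j-1}(y_i)}{(\nu+j-1)!}\right].
\end{equation}
(This recovers the two-factor case of \cite{AIK}.) Let $\rho$ be the image of the signed measure $p_0(y)\,dy\,dU\,dV$ under the map $(y,U,V)\mapsto U\diag(\sqrt{y_1},\ldots,\sqrt{y_N})V$. Each $\varphi_l$ is integrable at $0$ and is $O(e^{-\alpha\sqrt y})$ at infinity. So $e^{\eta\|Y\|}$ is integrable with respect to $|\rho|$ for some $\eta>0$. For small $T$ with distinct $t_i$, Lemma \ref{Lem}, Andr\'eief's identity and \eqref{scalar} give
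$$
\int e^{\langle T,Y\rangle}\rho(dY)
=\int\frac{C_N\det[F(y_it_j)]}{\Delta(y)\Delta(t)}\,p_0(y)\,dy
=\frac{\alpha^{2NM}}{\Delta(t)}\det\left[(\alpha^2-t_i)^{-\nu-j}\right].
$$
Put $v_i=(\alpha^2-t_i)^{-1}$. Since $v_j-v_i=(t_j-t_i)v_iv_j$, the last determinant is
$$
\Delta(v)\prod_iv_i^{\nu+1}=\Delta(t)\prod_iv_i^{M}.
$$
Thus the Laplace transform of $\rho$ equals \eqref{laplace}, by continuity for all small $T$. A finite signed measure with an exponential moment is determined by its Laplace transform near $0$, because analytic continuation yields its Fourier transform. Hence $\rho$ is the law of $Y$ under $\E_0$, which proves the claim.

\subsection{Restoring the coupling}
Take $h$ in \eqref{tilt} to be a function of the singular values. By the invariance of the law of $Y$ under $\E_0$, we may replace the exponential by its average $\Phi(Y,\delta\one)$. This shows that
\begin{equation}\label{tilted}
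P(y)=(\beta/\alpha^2)^{NM}\,\Phi(Y,\delta\one)\,p_0(y).
\end{equation}
Divide \eqref{BKformula} by $\Delta(t)$ and let all $t_j$ tend to $\delta^2$. Column operations replace the $j$-th column by the divided difference of $t\mapsto F(y_it)$ at $t_1,\ldots,t_j$, which converges to $\psi_{j-1}(y_i)/(j-1)!$. So
$$
\Delta(y)\,\Phi(Y,\delta\one)=C_N\det\left[\frac{\psi_{j-1}(y_i)}{(j-1)!}\right].
$$
Inserting this and \eqref{p0} into \eqref{tilted}, we obtain \eqref{density}, constant included. \qed

\section{Proof of Theorem \ref{ThmKernel}}\label{SecKernel}
Equation \eqref{scalar} is an identity of power series in $t$ with non-negative coefficients, so it may be differentiated $k$ times at $t=\delta^2$. The result is
$$
\int_0^\infty\psi_k(y)\varphi_l(y)\,dy=\frac{(\nu+k+l)!}{\beta^{\nu+k+l+1}}
=\frac1{\beta^{\nu+k+l+1}}\int_0^\infty z^{k+l}z^\nu e^{-z}dz .
$$
As in \cite{AS}, these moments lead to the Laguerre polynomials
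$$
L_n^{(\nu)}(z)=\frac{(\nu+n)!}{n!}\sum_{k=0}^n\frac{(-n)_k\,z^k}{k!\,(\nu+k)!}.
$$
Indeed, by \eqref{PQ} and their orthogonality,
$$
\int_0^\infty P_n(y)Q_m(y)\,dy=\frac{n!}{(\nu+n)!}\int_0^\infty L_n^{(\nu)}(z)L_m^{(\nu)}(z)z^\nu e^{-z}dz=\delta_{n,m}.
$$
The relations \eqref{PQ} are triangular and invertible, so \eqref{density} is proportional to $\det[P_{j-1}(y_i)]\det[Q_{j-1}(y_i)]$. A density of this form with biorthonormal functions is determinantal with kernel $\sum_{n<N}P_n(x)Q_n(y)$, see Borodin \cite[Section 2]{Borodin}. \qed

\section{Proof of Theorem \ref{ThmEdge}}\label{SecEdge}
For $z>0$ we have $F(-z)=J_0(2\sqrt z)$. We need two classical facts \cite[10.7.8, 10.22.43]{NIST}:
\begin{equation}\label{J0}
|F(-z)|\leq\const\cdot z^{-1/4},\qquad
\int_0^\infty z^{s-1}F(-z)\,dz=\frac{\Gamma(s)}{\Gamma(1-s)}\quad(0<\re s<\tfrac14).
\end{equation}

\subsection{A real integral for the kernel}
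Equation \eqref{basic} can be read as $s^{-1}e^{-y/s}=\int_0^\infty F(-y\tau)e^{-s\tau}d\tau$. Insert this into \eqref{phi} and integrate over $s$ first, as the bound in \eqref{J0} allows:
$$
\varphi_k(y)=(\nu+k)!\int_0^\infty\frac{F(-y\tau)}{(\alpha^2+\tau)^{\nu+k+1}}\,d\tau .
$$
The sum defining $Q_n$ becomes a binomial expansion, and
\begin{equation}\label{Qint}
Q_n(y)=\beta^{\nu+1}\frac{(\nu+n)!}{n!}\int_0^\infty
\left(1-\frac{\beta}{\alpha^2+\tau}\right)^n\frac{F(-y\tau)}{(\alpha^2+\tau)^{\nu+1}}\,d\tau .
\end{equation}
Put $\varepsilon=\alpha^2/(\beta N)=(1+\mu)^2/(4\mu N)$. Then $\varepsilon\geq1/N$ and $\varepsilon\to0$. Replace $\tau$ by $\beta N\tau$ in \eqref{Qint}, and write the sum over $n$ as an integral over $u$ with $n=\lfloor Nu\rfloor$. This gives the exact formula
\begin{equation}\label{Kint}
\frac\mu NK_N\left(\frac{\mu x}N,\frac{\mu y}N\right)
=\int_0^1\!\!\int_0^\infty P_n\left(\frac{\mu x}N\right)F(-y\tau)\,R_N(u,\tau)\,d\tau\,du,
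\end{equation}
where
$$
R_N(u,\tau)=\frac{(\nu+n)!}{n!\,N^\nu}\,w^{-\nu-1}\left(1-\frac1{Nw}\right)^n,\qquad w=\tau+\varepsilon .
$$

\subsection{Passing to the limit}
Fix $u\in(0,1)$ and $\tau>0$. By \eqref{psi} and \eqref{PQ},
$$
P_n\left(\frac{\mu x}N\right)=\sum_{k,m\geq0}\frac{(-n)_k}{N^k}\,
\frac{(\varepsilon-1/N)^m\,x^{k+m}}{k!\,(\nu+k)!\,m!\,(m+k)!}.
$$
Since $|(-n)_k|\leq N^k$, this series is dominated termwise by that of $e^{x}e^{\varepsilon x}$. It converges to $f(ux)$, as only the terms with $m=0$ survive. Also $R_N(u,\tau)\to u^\nu\tau^{-\nu-1}e^{-u/\tau}$.

From $Nw\geq1$ and $Nu-1\leq n\leq Nu$ we get
$$
\frac{(\nu+n)!}{n!\,N^\nu}\leq(u+\nu w)^\nu,\qquad
0\leq\left(1-\frac1{Nw}\right)^n\leq e^{1-u/w}.
$$
With $c_\nu=\sup_{r>0}(1+r)(\nu+r)^\nu e^{1-r}$ it follows that
$$
0\leq R_N(u,\tau)\leq\frac1w\left(\nu+\frac uw\right)^\nu e^{1-u/w}\leq\frac{c_\nu}{u+w}\leq\frac{c_\nu}{u+\tau}.
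$$
So for $x,y$ in a compact subset of $(0,\infty)$ the integrand in \eqref{Kint} is bounded by a constant times $\tau^{-1/4}/(u+\tau)$. This function is integrable on $(0,1)\times(0,\infty)$. By dominated convergence, followed by the substitution $\tau\mapsto u\tau$, \eqref{Kint} tends to
$$
\int_0^1f(ux)\,\widetilde g(uy)\,du,\qquad
\widetilde g(y)=\int_0^\infty F(-y\tau)\,\tau^{-\nu-1}e^{-1/\tau}d\tau .
$$
The argument applies equally along any sequence $(x_N,y_N)\to(x,y)$ in $(0,\infty)^2$, so the convergence is uniform on compact sets.

Finally, $\widetilde g$ is continuous on $(0,\infty)$, and \eqref{J0} with Fubini's theorem gives
$$
\int_0^\infty y^{s-1}\widetilde g(y)\,dy=\frac{\Gamma(s)}{\Gamma(1-s)}\,\Gamma(s+\nu)\qquad(0<\re s<\tfrac14).
$$
The right-hand side decays exponentially on vertical lines, so Mellin inversion yields $\widetilde g=g$. \qed

\begin{thebibliography}{99}

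\bibitem{ACLS} Akemann, G.; Checinski, T.; Liu, D.-Z.; Strahov, E. Finite rank perturbations in products of coupled random matrices: From one correlated to two Wishart ensembles. arXiv:1704.05224.

\bibitem{AIK} Akemann, G.; Ipsen, J.R.; Kieburg, M. Products of rectangular random matrices: singular values and progressive scattering. Phys. Rev. E 88 (2013) 052118.

\bibitem{AKW} Akemann, G.; Kieburg, M.; Wei, L. Singular value correlation functions for products of Wishart random matrices. J. Phys. A 46 (2013) 275205.

\bibitem{AS} Akemann, G.; Strahov, E. Dropping the independence: singular values for products of two coupled random matrices. Comm. Math. Phys. 345 (2016) 101--140. arXiv:1504.02047.

\bibitem{AS2} Akemann, G.; Strahov, E. Hard edge limit of the product of two strongly coupled random matrices. arXiv:1511.09410.

\bibitem{AS3} Akemann, G.; Strahov, E. Product matrix processes for coupled multi-matrix models and their hard edge scaling limits. arXiv:1711.01873.

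\bibitem{BF} Baker, T.H.; Forrester, P.J. The Calogero--Sutherland model and generalized classical polynomials. Comm. Math. Phys. 188 (1997) 175--216.

\bibitem{BK} Berezin, F.A.; Karpelevich, F.I. Zonal spherical functions and Laplace operators on some symmetric spaces. Dokl. Akad. Nauk SSSR 118 (1958) 9--12.

\bibitem{BGS} Bertola, M.; Gekhtman, M.; Szmigielski, J. Cauchy--Laguerre two-matrix model and the Meijer-G random point field. Comm. Math. Phys. 326 (2014) 111--144.

\bibitem{Borodin} Borodin, A. Biorthogonal ensembles. Nuclear Phys. B 536 (1999) 704--732.

\bibitem{Forrester} Forrester, P.J. Log-gases and random matrices. Princeton University Press, Princeton, NJ, 2010.

\bibitem{FKK} F\"orster, Y.-P.; Kieburg, M.; K\"osters, H. Polynomial ensembles and P\'olya frequency functions. arXiv:1710.08794.

\bibitem{GW} Guhr, T.; Wettig, T. An Itzykson--Zuber-like integral and diffusion for complex ordinary and supermatrices. J. Math. Phys. 37 (1996) 6395--6413.

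\bibitem{KZ} Kuijlaars, A.B.J.; Zhang, L. Singular values of products of Ginibre random matrices, multiple orthogonal polynomials and hard edge scaling limits. Comm. Math. Phys. 332 (2014) 759--781.

\bibitem{LS} Leutwyler, H.; Smilga, A. Spectrum of Dirac operator and role of winding number in QCD. Phys. Rev. D 46 (1992) 5607.

\bibitem{Liu} Liu, D.-Z. Singular values for products of two coupled random matrices: hard edge phase transition. Constr. Approx. 47 (2018) 487--528.

\bibitem{Miglioli} Miglioli, M. HCIZ integral formula as unitarity of a canonical map between reproducing kernel spaces. arXiv:2312.16816.

\bibitem{NIST} Olver, F.W.J. et al. (eds.) NIST Handbook of Mathematical Functions. Cambridge University Press, Cambridge, 2010.

\bibitem{Osborn} Osborn, J.C. Universal results from an alternate random matrix model for QCD with a baryon chemical potential. Phys. Rev. Lett. 93 (2004) 222001.

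\bibitem{SW} Schlittgen, B.; Wettig, T. Generalizations of some integrals over the unitary group. arXiv:math-ph/0209030.

\end{thebibliography}
\end{document}
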